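\documentclass[11pt,oneside]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage[utf8]{inputenc}
\usepackage[sort]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[a4paper,top=1in,bottom=1.4in]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\RR}{\mathbb{R}}
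\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\CH}{\check{\mathrm{H}}}
\newcommand{\elic}{\mathsf{elic}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rank}{rank}

\title{The exact elicitation complexity of tail properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can a tail characteristic, such as the extreme value index, be computed from finitely many numbers that jointly minimize an expected score? Brehmer and Strokorb gave a negative answer when these numbers are mixture-continuous, have a rich range and are elicitable one by one. They expected that the last assumption could be relaxed. We show that it cannot be deleted: without it, every max-functional with infinitely many values has elicitation complexity exactly three. If continuity on mixtures of $r+1$ distributions is required, the complexity is exactly $2r+1$. In contrast, each of three conditions alone makes the complexity infinite: continuity on all finite mixtures, identifiability, or lower semicontinuous expected scores on a $\sigma$-compact action domain. The same holds for binary tail properties such as the existence of an upper moment. For max-functionals with $N$ values these conditions give the optimal lower bound $N-1$.
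\end{abstract}

{\small
\noindent\textit{Keywords}: Elicitation complexity, extreme value index, max-functional, mixture-continuity, scoring function, van Kampen--Flores theorem.
\smallskip\\
\noindent\textit{2020 MSC}: Primary 62C05; 62G32. Secondary 26B05; 55M10.
}

\section{Introduction}

Point forecasts are usually ranked by their average score. For this ranking to reward accuracy, the quantity being forecast should be \emph{elicitable}, that is, the unique minimizer of an expected score \citep{Gneit2011}. When it is not, one may still be able to compute it from an elicitable vector. The least possible length of such a vector is the \emph{elicitation complexity} \citep{Lambetal2008,FronKash2021}. Since a whole distribution can be coded by one real number, this notion has content only if the vector is required to be regular in some way.

Several complexities are known. Expected Shortfall becomes elicitable when paired with a quantile \citep{FissZieg2016}, and \citet{Fissetal2024} treat further tail risk measures in this manner. Relative to identifiable vectors, the mode has infinite complexity \citep{DearFron2020} and the $n$-th central moment has complexity $n$ \citep{Jia2026}. \citet{Finoetal2021} give lower bounds for convex scoring functions.

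For the characteristics of extreme value theory, the strongest result we know of is due to \citet[Theorem~3.7]{BrehStro2019}. They observed that the upper endpoint, the index of regular variation and related quantities are \emph{max-functionals}: the value at a mixture is the larger of the values at its two ingredients. They proved that a max-functional which does not attain its supremum has infinite complexity relative to vectors that are continuous along mixtures of two distributions, have elicitable components, and have an image with non-empty interior. If the image must be open, every non-constant max-functional has infinite complexity. The assumption on the components excludes even the pair of a quantile and Expected Shortfall. Its relaxation was anticipated, but left open, at the end of their Section~3.

This paper settles the question, and the answer has two sides. Theorem~\ref{th:lower} dispenses with all assumptions on the components, the image and the supremum. It shows that a max-functional with $N\le\infty$ values has complexity at least $N-1$, provided the vector is continuous on all finite mixtures, or is identifiable, or has lower semicontinuous expected scores on a $\sigma$-compact action domain. The bound is optimal. For functionals that depend only on the asymptotics of an unbounded tail, two values already lead to infinite complexity.

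On the other side, both statements of Brehmer and Strokorb become false if the assumption on the components is simply deleted. Every convex class of distributions admits a mixture-continuous elicitable \emph{injection} into $\RR^3$, and every Borel class of dimension at least two even admits such a \emph{bijection} (Theorem~\ref{th:coding}). The complexity of the usual tail characteristics is then exactly three, and it is exactly $2r+1$ under continuity on mixtures of $r+1$ distributions (Theorem~\ref{th:exact}).

Section~\ref{sec:pre} fixes the notation and lists the results we quote. Section~\ref{sec:lower} proves the lower bounds and Section~\ref{sec:upper} the matching upper bounds. Examples follow in Section~\ref{sec:examples} and a discussion in Section~\ref{sec:discuss}.

\section{Prerequisites: Elicitation complexity and topological tools}\label{sec:pre}

Our notation is that of \citet{BrehStro2019}. Throughout, $\cF$ is a non-empty \emph{convex} class of distributions on a Borel set $\sO\subseteq\RR^d$. Distributions are identified with their distribution functions. A \emph{scoring function} is a map $S:\sA\times\sO\to\RR$ on an action domain $\sA\subseteq\RR^k$ for which $\bar S(x,F):=\int S(x,y)\,\mathrm{d}F(y)$ exists and is finite for all $x\in\sA$ and $F\in\cF$. It is \emph{strictly consistent} for $T':\cF\to\sA$ if $T'(F)$ is the unique minimizer of $\bar S(\cdot,F)$ for each $F\in\cF$. In this case $T'$ is \emph{elicitable}, and its level sets $\{T'=x\}$ are convex \citep{Osband1985}.

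\begin{definition}[Elicitation complexity]
For $k\in\NN=\{1,2,\ldots\}$ let $\cC_k$ be a set of elicitable functionals $\cF\to\RR^k$. The \emph{elicitation complexity} $\elic(T;\cC)$ of a functional $T$ is the least $k$ such that $T=f\circ T'$ for some $T'\in\cC_k$ and some function $f$. It is $\infty$ if there is no such $k$.
\end{definition}

We call $T'$ the \emph{intermediate functional}. The link $f$ is always arbitrary.

\paragraph{Families of intermediate functionals}
By an \emph{$r$-polytope} we mean a convex hull of finitely many points that has dimension \emph{at most} $r$. Polytopes carry their Euclidean topology, and their boundary and interior refer to their affine hull. A map is \emph{$r$-continuous} if it is continuous on each $r$-polytope in its domain. Since polytopes can be triangulated, a functional $T'$ is $r$-continuous if and only if $T'(\lambda_0F_0+\dots+\lambda_rF_r)$ is continuous in the mixture weights for all $F_0,\ldots,F_r\in\cF$. The case $r=1$ is known as \emph{mixture-continuity}. We consider the following sets of \emph{elicitable} functionals $T':\cF\to\RR^k$.
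\begin{itemize}[leftmargin=3.2em]
\item[$\cM^r_k$:] $T'$ is $r$-continuous. We put $\cM_k^\infty:=\bigcap_{r\in\NN}\cM_k^r$.
\item[$\cL_k$:] $T'$ has a strictly consistent scoring function on a $\sigma$-compact action domain $\sA\supseteq T'(\cF)$ such that every $\bar S(\cdot,F)$ is lower semicontinuous. Every open or closed $\sA$ is allowed.
\item[$\cI_k$:] $T'$ is \emph{identifiable}: for each $x\in T'(\cF)$ there is a map $V_x:\sO\to\RR^k$, integrable under all $F\in\cF$, such that $T'(F)=x$ if and only if $\int V_x\,\mathrm{d}F=0$.
\end{itemize}
Let $\cR_k:=\cM_k^\infty\cup\cL_k\cup\cI_k$. The family $\cU_k$ of \citet{BrehStro2019} consists of those $T'\in\cM_k^1$ that have elicitable components and an image with non-empty interior. Their family $\cV_k\subseteq\cU_k$ requires an open image.

\begin{lemma}\label{lem:components}
If $T'\in\cM_k^1$ has elicitable components, then $T'\in\cM_k^\infty$. In particular, $\cV_k\subseteq\cU_k\subseteq\cR_k$.
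\end{lemma}

\begin{proof}
On each segment, a component $g$ of $T'$ is continuous and has intervals as level sets, so it is monotone. Hence, within a polytope, the sets $\{g\le c\}$ and $\{g\ge c\}$ are convex. A point in the closure of a finite-dimensional convex set can be approached along a segment from its relative interior. By mixture-continuity, both sets are therefore closed.
\end{proof}

\paragraph{Tail properties}
For distributions on $\RR$ write $\overline F:=1-F$. We call $F$ and $G$ \emph{tail equivalent} if $\overline F$ and $\overline G$ are everywhere positive and $\overline F(y)/\overline G(y)$ has a limit in $(0,\infty)$ as $y\to\infty$. Let $H^{(n)}$ denote $H$ conditioned on $(-\infty,n]$. The first notion below is that of \citet{BrehStro2019}.

\begin{definition}\label{def:tail}
Let $T:\cF\to\RR$ be a functional.
\begin{enumerate}[label=(\alph*)]
\item $T$ is a \emph{max-functional} if $T(\lambda F+(1-\lambda)G)=\max(T(F),T(G))$ whenever $F,G\in\cF$ and $0<\lambda<1$.
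\item For $d=1$, we call $T$ \emph{tail-sensitive} if it agrees on tail equivalent distributions and there are $F,H\in\cF$ with everywhere positive survival functions such that $T(F)\ne T(H)$, $\overline F(y)/\overline H(y)\to0$ as $y\to\infty$, and $\frac12(F+H^{(n)})\in\cF$ for all large $n$.
\end{enumerate}
\end{definition}

\paragraph{Topological tools}
We write $\HH_*$ for singular homology and $\CH^*$ for \v{C}ech cohomology, both with coefficients in $\mathbb{Z}_2$. Besides the theorems of Baire, Borsuk--Ulam and Mayer--Vietoris, we use the following results.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T:VB} \emph{Vietoris--Begle theorem.} A continuous surjection between compact Hausdorff spaces with contractible fibres induces an isomorphism in $\CH^*$ \citep[Section~6.9]{Spanier1966}.
\item\label{T:dual} \emph{Duality.} If $W\subseteq\RR^m$ is open and $Y\subseteq W$ is compact, then $\HH_j(W,W\setminus Y)\cong\CH^{m-j}(Y)$ \citep[Section~6.2]{Spanier1966}. In particular, $\CH^i(Y)=0$ for $i\ge m\ge1$.
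\item\label{T:VKF} \emph{Homological van Kampen--Flores theorem.} Let $K$ be the $n$-skeleton of the $(2n+2)$-simplex. No chain map from the simplicial chains of $K$ to the singular chains of $\RR^{2n}$ sends each vertex to a single point and any two disjoint faces to chains with disjoint supports \citep[Section~2]{Goaocetal2017}.
\item\label{T:LS} \emph{Lusin--Souslin theorems.} Injective Borel maps between standard Borel spaces send Borel sets to Borel sets. Each Borel subset of $\RR^k$ is the image of a closed subset of $\NN^\NN$ under a continuous injection \citep[Theorems~15.1 and~13.7]{Kechris1995}.
\end{enumerate}

\section{Lower bounds on the elicitation complexity}\label{sec:lower}

In this section $T':\cF\to\RR^k$ is elicitable with strictly consistent scoring function $S$. We attach to $T'$ a rank, which depends only on its level sets. Recovering a tail property forces the rank to be large, while regularity bounds it by $k$.

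\paragraph{Enclosed level sets}
Even if $T'$ is discontinuous, its level sets behave well under limits. The midpoint criterion in the next proof comes from \citet{FronKash2021}. \citet{Jia2026} also uses it to take limits of level sets, in the identifiable case.

\begin{lemma}\label{lem:closed}
For each simplex $\Delta\subseteq\cF$ the set $\{(P,Q)\in\Delta^2\mid T'(P)=T'(Q)\}$ is closed.
\end{lemma}

\begin{proof}
As a minimum of affine functions, $u(P):=\min_x\bar S(x,P)$ is concave and upper semicontinuous on $\Delta$. A finite concave function on a simplex is also lower semicontinuous \citep[Theorem~10.2]{Rock1970}, so $u$ is continuous. Now $\bar S(\cdot,P)$ and $\bar S(\cdot,Q)$ have a common minimizer if and only if the minimum of their sum equals the sum of their minima. This is the closed condition $2u(\frac12P+\frac12Q)=u(P)+u(Q)$.
\end{proof}

Given $\Delta$ and $Z\subseteq\Delta$, let $\widehat Z:=\{P\in\Delta\mid T'(P)\in T'(Z)\}$, and call $Z$ \emph{saturated} if $\widehat Z=Z$. By Lemma~\ref{lem:closed}, $\widehat Z$ is compact whenever $Z$ is, and the quotient of $\Delta$ by the level sets is a compact Hausdorff space. Suppose that $Z$ is compact and meets each level set in a convex, possibly empty, set. Applying \ref{T:VB} to the quotient map on $Z$ and on $\widehat Z$ gives
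\begin{equation}\label{eq:VB}
\CH^*(Z)\cong\CH^*(\widehat Z).
\end{equation}

\begin{definition}[Rank]
A simplex $\Delta\subseteq\cF$ \emph{encloses} a level set of $T'$ if that level set meets $\Delta$ but not $\partial\Delta$. The \emph{rank} of $T'$ is the supremum of the dimensions of the simplices that enclose some level set.
\end{definition}

A $0$-simplex has empty boundary, so it always encloses a level set. The next lemma raises the dimension.

\begin{lemma}\label{lem:extend}
Let the $m$-simplex $\Delta\subseteq\cF$ enclose $\{T'=x\}$, and let $H\in\cF$. Suppose that $T'$ does not take the value $x$ on
\[
\Lambda:=\{H\}\cup\{\lambda H+(1-\lambda)P\mid P\in\partial\Delta,\ 0\le\lambda\le1\}.
\]
Then $\Delta':=\conv(\Delta\cup\{H\})$ is an $(m+1)$-simplex that encloses some level set.
\end{lemma}

\begin{proof}
Choose $G\in\Delta$ with $T'(G)=x$. If $H$ were in the affine hull of $\Delta$, we would have $G\in\Delta\subseteq\Lambda$. So $\Delta'$ is an $(m+1)$-simplex, and $\partial\Delta'=\Delta\cup\Lambda$. Take saturations in $\Delta'$ and put $Z:=\Delta\cup\widehat\Lambda$. A level set $C$ of $T'|_{\Delta'}$ meets $Z$ in $C$ or in $C\cap\Delta$, so \eqref{eq:VB} applies.

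If $\Delta'$ encloses no level set, then $\widehat Z=\Delta'$, and $Z$ has the cohomology of a point. However, $G$ lies outside the compact set $\widehat\Lambda$, so interior points of $\Delta'$ near $G$ lie outside $Z$. Radial projection from such a point retracts $Z$ onto the sphere $\partial\Delta'$, a contradiction.
\end{proof}

\begin{prop}\label{prop:large}
Suppose that $T=f\circ T'$.
\begin{enumerate}[label=(\alph*)]
\item If $T$ is a max-functional with at least $m+1$ values, then $\rank T'\ge m$.
\item If $T$ is tail-sensitive, then $\rank T'=\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), take $F_0,\ldots,F_m$ with $T(F_0)<\dots<T(F_m)$ and let $\Delta_j:=\conv\{F_0,\ldots,F_j\}$. Suppose that $\Delta_j$ is a $j$-simplex enclosing some $\{T'=x\}$, as is true for $j=0$. Then $f(x)\le T(F_j)$, whereas $T=T(F_{j+1})$ on all mixtures in $\Delta_{j+1}$ that give positive weight to $F_{j+1}$. So Lemma~\ref{lem:extend} applies with $H=F_{j+1}$, and (a) follows by induction.

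For (b), take $F$ and $H$ as in Definition~\ref{def:tail}. The class $\cG$ of members of $\cF$ that are tail equivalent to $F$ is convex and contains $H_n:=\frac12(F+H^{(n)})$ for large $n$. Put $H_\infty:=\frac12(F+H)$. By dominated convergence, $\bar S(z,H_n)\to\bar S(z,H_\infty)$ for every action $z$.

Assume that the rank is finite. Among the simplices in $\cG$ that enclose a level set, let $\Delta$ have the largest dimension, and let it enclose $\{T'=x\}$. Then $f(x)=T(F)$. By maximality, the hypothesis of Lemma~\ref{lem:extend} fails for $H_n$. Hence there are $\lambda_n\in[0,1]$ and $P_n\in\Delta$, with $\lambda_n=1$ or $P_n\in\partial\Delta$, such that
\[
\lambda_n\bar S(x,H_n)+(1-\lambda_n)\bar S(x,P_n)\le\lambda_n\bar S(z,H_n)+(1-\lambda_n)\bar S(z,P_n)\quad\text{for all }z.
\]
Pass to a subsequence with $(\lambda_n,P_n)\to(\lambda,P)$ and take the limit for each fixed $z$. Strict consistency gives $T'(\lambda H_\infty+(1-\lambda)P)=x$. If $\lambda=0$, then $P\in\partial\Delta$, which is impossible for an enclosed level set. So $\lambda>0$, and $\lambda H_\infty+(1-\lambda)P$ is tail equivalent to $H$. This yields the contradiction $T(H)=f(x)=T(F)$.
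\end{proof}

\paragraph{Rank and dimension}
We now bound the rank from above. For identifiable functionals this is the codimension argument of \citet{FronKash2021}.

\begin{prop}\label{prop:small}
If $T'\in\cI_k\cup\cL_k$, then $\rank T'\le k$.
\end{prop}

\begin{proof}
Assume that a simplex $\Delta$ with vertices $F_0,\ldots,F_m$, where $m>k$, encloses a level set. If $T'\in\cI_k$, this level set meets $\Delta$ in the solution set of $k$ affine equations. It therefore contains a whole chord of $\Delta$ and meets $\partial\Delta$, a contradiction.

Let $T'\in\cL_k$, choose $S$ accordingly, and write $\sA=\bigcup_nK_n$ with $K_n$ compact. The function $(x,\lambda)\mapsto\sum_i\lambda_i\bar S(x,F_i)$ is lower semicontinuous for $\lambda_i\ge0$, and the function $u$ from Lemma~\ref{lem:closed} is continuous. Hence
\[
\{(P,x)\in\Delta\times K_n\mid\bar S(x,P)\le u(P)\}
\]
is compact. This set is the graph of $T'$ on $D_n:=\{P\in\Delta\mid T'(P)\in K_n\}$. So $D_n$ is compact and saturated, and $T'|_{D_n}$ is continuous.

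The set $W:=\Delta\setminus\widehat{\partial\Delta}$ is non-empty, open and saturated. Its image in the quotient space is locally compact Hausdorff and is covered by the closed images of the $D_n$. By Baire's theorem, some $D_n$ contains a non-empty open saturated set $W'\subseteq W$. Let $G$ be an extreme point of one of the compact convex level sets of $T'|_\Delta$ in $W'$. The Borsuk--Ulam theorem, on a small $(m-1)$-sphere around $G$, gives $v\ne0$ with $T'(G+v)=T'(G-v)$. By convexity of level sets this common value is $T'(G)$. So $G$ is not extreme, a contradiction.
\end{proof}

An $r$-continuous functional need not be continuous on any open set. We therefore place a complex of low dimension in $\Delta$ in such a way that no level set meets two disjoint faces. Following \citet{Goaocetal2017}, we use chains rather than maps.

\begin{prop}\label{prop:VKF}
If $T'\in\cM_k^r$ and $k\le2r$, then $\rank T'\le k$.
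\end{prop}

\begin{proof}
Assume that a simplex $\Delta$ of dimension $m>k$ encloses a level set, and restrict $T'$ to $\Delta$. We only use that $\Delta$ is a polytope, that $T'$ is $r$-continuous with convex level sets, that the relation in Lemma~\ref{lem:closed} is closed, and that some level set $C\neq\emptyset$ lies in the interior. These properties persist if we pass to $\Delta\times[0,1]$ and $(P,t)\mapsto(T'(P),t)$, which raises $m$ and $k$ by one. We may thus assume that $k=2n$ with $1\le n\le r$ and $m\ge2n+1$.

We first show that every finite union $\Pi=\Pi_1\cup\dots\cup\Pi_l$ of $n$-polytopes in $\Delta$ satisfies
\begin{equation}\label{eq:vanish}
\CH^i(\widehat\Pi)=0\quad\text{for }i>n.
\end{equation}
A compact saturated set $Y\subseteq\widehat{\Pi_j}$ is the saturation of $Y\cap\Pi_j$. By \eqref{eq:VB} and \ref{T:dual}, $\CH^i(Y)\cong\CH^i(Y\cap\Pi_j)=0$ for $i\ge n$. This applies to $\widehat{\Pi_j}$ and to its intersection with $\widehat{\Pi_1}\cup\dots\cup\widehat{\Pi_{j-1}}$. The Mayer--Vietoris sequence now gives \eqref{eq:vanish} by induction on $j$.

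Next choose open saturated sets $W_0\subseteq\dots\subseteq W_n:=\Delta\setminus\widehat{\partial\Delta}$ that contain $C$ and satisfy $\conv W_{j-1}\subseteq W_j$. To do so, given $W_j$, take a convex open set $U$ with $C\subseteq U\subseteq W_j$, and let $W_{j-1}$ be the complement of the saturation of $\Delta\setminus U$.

Let $K$ be the $n$-skeleton of the $(2n+2)$-simplex. We treat its faces one at a time, in order of increasing dimension. To each $j$-face $\sigma$ we assign a chain $\varphi(\sigma)$ of affine $j$-simplices in $W_j$, such that vertices go to single points, $\partial\varphi(\sigma)=\varphi(\partial\sigma)$, and no level set meets the supports of the chains of two disjoint faces.

Let $\sigma$ be the next face and $j$ its dimension. Let $\Pi$ be the union of the supports of the chains already assigned to faces disjoint from $\sigma$. Then $\widehat\Pi$ is a compact subset of $W_j$. Since $m-j>n$, \ref{T:dual} and \eqref{eq:vanish} give
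\begin{equation}\label{eq:relative}
\HH_j(W_j,W_j\setminus\widehat\Pi)=0.
\end{equation}
If $j=0$, it follows that $W_0\setminus\widehat\Pi$ contains a point, which we take as $\varphi(\sigma)$. If $j\ge1$, the cycle $\varphi(\partial\sigma)$ lies in $W_{j-1}\setminus\widehat\Pi$ by the induction hypothesis. It bounds in $\conv W_{j-1}\subseteq W_j$. By \eqref{eq:relative} the map $\HH_{j-1}(W_j\setminus\widehat\Pi)\to\HH_{j-1}(W_j)$ is injective, so the cycle also bounds in $W_j\setminus\widehat\Pi$. Affine chains compute the homology of open subsets of $\RR^m$. Hence it bounds an affine chain there, which we take as $\varphi(\sigma)$.

As $n\le r$, the functional $T'$ is continuous on all simplices used. Composing $\varphi$ with $T'$ gives a chain map into $\RR^{2n}$ of the kind excluded by \ref{T:VKF}.
\end{proof}

\paragraph{Elicitation complexity of tail properties}
The three propositions combine to give our first main result.

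\begin{theorem}\label{th:lower}
Let $T:\cF\to\RR$ be a max-functional with $N\in\NN\cup\{\infty\}$ values, or let $T$ be tail-sensitive and put $N=\infty$. Then
\begin{enumerate}[label=(\alph*)]
\item $\elic(T;\cR)\ge N-1$,
\item $\elic(T;\cM^r)\ge\min(N-1,\,2r+1)$ for every $r\in\NN$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $T=f\circ T'$ with $T':\cF\to\RR^k$ elicitable. Proposition~\ref{prop:large} gives $\rank T'\ge N-1$. If $T'\in\cR_k$, then $\rank T'\le k$ by Proposition~\ref{prop:small}, or by Proposition~\ref{prop:VKF} with $r=k$. If $T'\in\cM_k^r$, then $k\ge2r+1$ or, by Proposition~\ref{prop:VKF}, $\rank T'\le k$.
\end{proof}

A functional that does not attain its supremum has infinitely many values. By Lemma~\ref{lem:components}, part~(a) therefore contains Theorem~3.7(a) of \citet{BrehStro2019}. We return to their Theorem~3.7(b) in Section~\ref{sec:examples}.

For convex scores, the bound for max-functionals survives when minimizers are not unique. The last step of the proof is the subgradient argument of \citet{RamaAgar2016} and \citet{Finoetal2021}.

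\begin{prop}
Let $T$ be a max-functional. Suppose that, for each $F\in\cF$, the expected score $\bar S(\cdot,F)$ is convex on $\RR^k$, attains its minimum, and all its minimizers $x$ satisfy $f(x)=T(F)$, for one fixed function $f$. Then $T$ has at most $k+1$ values.
\end{prop}

\begin{proof}
Call two distributions related if their expected scores share a minimizer. The proof of Lemma~\ref{lem:closed} shows that this relation is closed on simplices. Let $T(F_0)<\dots<T(F_m)$ and $\Delta_j:=\conv\{F_0,\ldots,F_j\}$. Each $\Delta_j$ is a $j$-simplex, because no mixture with positive weight on $F_{j+1}$ lies in $\Delta_j$.

We construct $G_j\in\Delta_j$ that is unrelated to all of $\partial\Delta_j$, starting with $G_0=F_0$. Given $G_j$, write $\partial\Delta_{j+1}=\Delta_j\cup\Lambda$ as in Lemma~\ref{lem:extend}. Related distributions have the same value of $T$, so $G_j$ is unrelated to all of the compact set $\Lambda$. By closedness, so is $G_{j+1}:=\eps F_{j+1}+(1-\eps)G_j$ for small $\eps>0$. Its value of $T$ shows that $G_{j+1}$ is also unrelated to all of $\Delta_j$.

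Let $x$ be a minimizer for $G_m=\sum_i\lambda_iF_i$. There are subgradients $v_i$ of $\bar S(\cdot,F_i)$ at $x$ with $\sum_i\lambda_iv_i=0$. If $m>k$, Carath\'eodory's theorem gives a vanishing convex combination that omits some $v_i$. Then $x$ is a minimizer for a point of $\partial\Delta_m$, a contradiction.
\end{proof}

\section{The exact complexity under mixture-continuity}\label{sec:upper}

We now show that the threshold $2r+1$ in Theorem~\ref{th:lower} is attained. Euclidean spaces carry the maximum norm. Let $y_1,y_2,\ldots$ enumerate $\mathbb{Q}^d$, and let $\cP$ be the class of all distributions on $\RR^d$. The maps $F\mapsto F(y_i)$ separate the points of $\cP$ and generate the Borel $\sigma$-algebra of weak convergence, which makes $\cP$ a standard Borel space.

\paragraph{Retractions}
Call a map \emph{$r$-PL} if each $r$-polytope in its domain is a finite union of polytopes on which the map is affine. Such maps are $r$-continuous. Sums and tuples of $r$-PL maps are $r$-PL. So are compositions, since an affine image of an $r$-polytope is an $r$-polytope.

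The classical examples of discontinuous functions that are continuous along lines hide their irregularity near a parabola. We use the moment curve in the same way. For $j\in\NN$ let
\begin{equation}\label{eq:boxes}
c_j:=(2^{-j},2^{-2j},\ldots,2^{-nj}),\qquad B_j:=\prod_{i=1}^n\big[2^{-i(j+2)},\,2^{-i(j-1)}\big]\subseteq\RR^n.
\end{equation}
The sets $B_j$ converge to the origin, and $c_j$ and $c_{j+1}$ are interior points of $B_j$. Moreover, \emph{each affine hyperplane meets only finitely many $B_j$}. Indeed, $x_i$ is of exact order $2^{-ij}$ on $B_j$. So for large $j$ the first non-zero term of $a_0+a_1x_1+\dots+a_nx_n$ dominates the others throughout $B_j$.

\begin{lemma}\label{lem:retract}
Let $K$ be a finite geometric simplicial complex with $r$-skeleton $K^{(r)}$. There is an $r$-PL Borel map $R:|K|\to|K^{(r)}|$ that maps each simplex of $K$ into itself.
\end{lemma}

\begin{proof}
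It suffices to find, for an $n$-simplex $\sigma$ with $n>r$, an $r$-PL Borel map $\sigma\to\partial\sigma$ that fixes $\partial\sigma$ pointwise. These maps combine to $r$-PL maps $|K^{(n)}|\to|K^{(n-1)}|$, which we compose for $n=\dim K,\ldots,r+1$.

For any interior point $c$ of $\sigma$ there is a retraction $\rho:\sigma\setminus\{c\}\to\partial\sigma$ that is piecewise affine on every polytope in its domain. To see this, take $c$ as the origin. The shell between $\partial\sigma$ and $\frac12\partial\sigma$ is a union of truncated cones over the facets. Triangulate them compatibly without new vertices. Send $v$ and $v/2$ to $v$ for each vertex $v$ of $\sigma$, extend affinely on each simplex, and continue inwards by $\rho(x/2)=\rho(x)$.

Now place $\sigma$ in $\RR^n$ with the origin in its interior, and choose $J$ such that $B_j$ lies in the interior for $j\ge J$. Let $\rho_J$ be the above retraction for $c=c_J$. Let $h_j$ be a piecewise affine homeomorphism of $\sigma$ that is the identity outside $B_j$ and sends $c_{j+1}$ to $c_j$. It is obtained by coning a triangulation of $\partial B_j$ from these two points. Define recursively
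\[
\rho_{j+1}:=\rho_j\circ h_j:\ \sigma\setminus\{c_{j+1}\}\to\partial\sigma .
\]
An $r$-polytope $\Pi\subseteq\sigma$ lies in a hyperplane, so it misses $B_j$ for all large $j$. For these $j$ the map $\rho_j|_\Pi$ is defined, piecewise affine and independent of $j$. Thus the pointwise limit of the $\rho_j$ exists on all of $\sigma$ and has the required properties.
\end{proof}

\paragraph{Injections}
With Lemma~\ref{lem:retract}, a domain of any dimension can be treated as if it had dimension $r$. We can then imitate the classical proof of the Menger--N\"obeling embedding theorem \citep[Chapter~V]{HureWall1941}. From now on let $r\in\NN$ and $k\ge2r+1$.

\begin{lemma}\label{lem:step}
Let $g:D\to\RR^k$ and $w:D\to\RR^n$ be bounded $r$-PL Borel maps and let $\eps>0$. There are an $r$-PL Borel map $g':D\to\RR^k$ with $\|g'-g\|\le\eps$ on $D$ and a $\delta>0$ such that, for $a,b\in D$,
\[
\|g'(a)-g'(b)\|\le\delta\quad\text{implies}\quad\|w(a)-w(b)\|\le\eps .
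\]
\end{lemma}

\begin{proof}
Let $K$ triangulate a cube in $\RR^{k+n}$ that contains the image of $(g,w)$, with simplices of diameter at most $\eps/4$. The map $R$ of Lemma~\ref{lem:retract} moves no point by more than $\eps/4$. Project the vertices of $K$ to $\RR^k$, move their images by at most $\eps/2$ into general position, and extend affinely to $e:|K^{(r)}|\to\RR^k$. Two simplices of $K^{(r)}$ have at most $2r+2\le k+1$ vertices in total, so $e$ is injective. By compactness there is a $\delta>0$ such that $\|e(p)-e(q)\|\le\delta$ implies $\|p-q\|\le\eps/2$. The map $g':=e\circ R\circ(g,w)$ has both properties.
\end{proof}

\begin{prop}\label{prop:Psi}
Let $D:=\cP\times\RR^k\times[0,1]$. There is an $r$-continuous Borel map $\Psi:D\to\RR^k$ that is injective on $\cP\times\RR^k\times(0,1]$ and satisfies $\|\Psi(F,z,t)-z\|\le t$.
\end{prop}

\begin{proof}
Put $D_n:=\cP\times[-n,n]^k\times[1/n,1]$ and $w_n(F,z,t):=(F(y_1),\ldots,F(y_n),z,t)$. Let $p_n:D\to D_n$ truncate the coordinates of $(z,t)$ to the respective intervals. For $v\in\RR^k$ and $c\ge0$, let $[v]_c$ be the coordinatewise truncation of $v$ to $[-c,c]$. The maps $w_n$, $p_n$ and $(v,c)\mapsto[v]_c$ are $r$-PL and Borel.

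Starting from $g_0(F,z,t):=z$, we define $r$-PL Borel maps $g_n:D\to\RR^k$ with $\|g_n-z\|\le(1-2^{-n})t$, and numbers $\delta_n>0$. At step $n$, apply Lemma~\ref{lem:step} on $D_n$ to $g_{n-1}$, $w_n$ and
\[
\eps_n:=2^{-n}\min\{1/n,\delta_1,\ldots,\delta_{n-1}\}.
\]
This gives $g'$ and $\delta_n$. Set
\[
g_n:=g_{n-1}+\big[(g'-g_{n-1})\circ p_n\big]_{2^{-n}t}.
\]
Then $\|g_n-g_{n-1}\|\le\min(\eps_n,2^{-n}t)$ on $D$. On $D_n$ we have $\eps_n\le2^{-n}t$ and hence $g_n=g'$.

The $g_n$ converge uniformly, so their limit $\Psi$ is $r$-continuous and Borel. It satisfies $\|\Psi-z\|\le t$ and $\|\Psi-g_n\|\le\delta_n/2$. Suppose that $\Psi(a)=\Psi(b)$, where $a$ and $b$ have positive last coordinates. For all large $n$ we have $a,b\in D_n$ and $\|g_n(a)-g_n(b)\|\le\delta_n$, so $\|w_n(a)-w_n(b)\|\le\eps_n$. Letting $n\to\infty$ gives $a=b$.
\end{proof}

\paragraph{Eliciting the whole distribution}
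Fixing $z$ and $t>0$ in $\Psi$ already gives an injection. The two additional variables serve to make it surjective. For this we prescribe its values on a set that is nearly invisible along $r$-polytopes. A freedom of this kind, for functions continuous along lines, also appears in the extension theorem of \citet{BanaMasl2020}.

\begin{theorem}\label{th:coding}
Let $r\in\NN$ and $k\ge2r+1$.
\begin{enumerate}[label=(\alph*)]
\item There is an injective $T'\in\cM_k^r$.
\item If $\cF$ is a Borel subset of $\cP$ and contains an $(r+1)$-simplex, then there is a $T'\in\cM_k^r$ that maps $\cF$ bijectively onto $\RR^k$.
\end{enumerate}
In both cases the strictly consistent scoring function can be chosen bounded.
\end{theorem}

\begin{proof}
It is well known that injective functionals are elicitable. Explicitly, for $x\in T'(\cF)$ let $G_x$ be the distribution with $T'(G_x)=x$, and put
\[
S(x,y):=\sum_{i=1}^\infty2^{-i}\big(G_x(y_i)-\mathbf{1}(y\le y_i)\big)^2 .
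\]
Then $\bar S(x,F)-\bar S(T'(F),F)=\sum_i2^{-i}(G_x(y_i)-F(y_i))^2$, which is positive unless $x=T'(F)$. So $T'(F):=\Psi(F,0,1)$ proves (a). For (b) it remains to construct an $r$-continuous bijection.

\emph{Step 1: A tree of boxes.}
Let $\Sigma\subseteq\cF$ be an $(r+1)$-simplex. Choose $r+1$ of the evaluations $F\mapsto F(y_i)$ so that they form a map $\pi:\cF\to\RR^{r+1}$ which is injective on $\Sigma$. Write $\|F\|_n:=\max_{i\le n}|F(y_i)|$. A \emph{box} is specified by $G\in\Sigma\setminus\partial\Sigma$, $n\in\NN$ and $\eta>0$. It is the set $V:=\{F\in\cF\mid\|F-G\|_n\le\eta\}$, and its \emph{core} is $\{F\in\cF\mid\|F-G\|_n<\eta/2\}$. The $r$-PL function
\[
b(F):=\min\big(1,\max(0,\,2-2\|F-G\|_n/\eta)\big)
\]
equals one on the core and vanishes outside $V$.

For all non-empty finite sequences $s$ of positive integers, with length $|s|$, we choose boxes $V_s$ with $n\ge|s|$ and $\eta\le2^{-|s|}$, and write $b_s$ for their functions. We require that, for each $s$, the boxes $V_{s1},V_{s2},\ldots$ are disjoint and lie in the core of $V_s$, and that every $r$-polytope meets only finitely many of them. This includes the empty sequence, for which the core is taken to be $\cF$.

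Such a choice is possible. The part of the core lying in $\Sigma\setminus\partial\Sigma$ is mapped by $\pi$ onto a non-empty open subset of $\RR^{r+1}$. This set contains a common translate of infinitely many disjoint sets $B_j$ from \eqref{eq:boxes}. For each of them choose a small box in the core whose $\pi$-image lies in that translate. Since $\pi$ maps each $r$-polytope into a hyperplane, the requirement is met.

For $\alpha\in\NN^\NN$, the boxes indexed by the initial segments $\alpha|l$ have exactly one common point $F_\alpha$. Existence follows from the compactness of $\Sigma$, and uniqueness from the bounds on $n$ and $\eta$. Distinct sequences $\alpha$ give distinct points.

\emph{Step 2: Prescribing values.}
Let $A\subseteq\NN^\NN$ be closed and $\beta:A\to\RR^k$ continuous. Let $\cT$ be the set of non-empty finite initial segments of members of $A$. For $s\in\cT$ put $a_s:=(\beta(\alpha),2^{-|s|})$, where $\alpha$ is the lexicographically least member of $A$ extending $s$. Put $a_\emptyset:=(0,1)\in\RR^k\times[0,1]$, and let $s^-$ be $s$ without its last entry. Define Borel maps on $\cF$ by
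\begin{equation}\label{eq:tree}
(z(F),t(F)):=a_\emptyset+\sum_{s\in\cT}b_s(F)(a_s-a_{s^-}),\qquad T'(F):=\Psi(F,z(F),t(F)),
\end{equation}
where the sum is taken in order of increasing length.

The $s\in\cT$ with $F\in V_s$ form a chain, along which the sum telescopes. If the chain is empty, then $(z(F),t(F))=a_\emptyset$. If it has a last element $s$, then $(z(F),t(F))$ lies on the segment from $a_{s^-}$ to $a_s$. In both cases $t(F)>0$. If the chain is infinite, then $F=F_\alpha$ for some $\alpha\in A$, since $A$ is closed. In this case $(z(F),t(F))=(\beta(\alpha),0)$. Consequently,
\[
T'(F_\alpha)=\beta(\alpha)\quad\text{for }\alpha\in A,
\]
and $T'$ is injective on the remaining set $\{t>0\}$.

We check that $T'$ is continuous on any $r$-polytope $\Pi\subseteq\cF$. By induction on $l$, only finitely many $V_s$ with $|s|\le l$ meet $\Pi$. So the partial sums in \eqref{eq:tree} are piecewise affine on $\Pi$. Let $F\in\Pi$ with $t(F)>0$. For some $l$, the point $F$ avoids all $V_s$ with $s\in\cT$ and $|s|=l$, and then so does a neighbourhood of $F$ in $\Pi$. There $(z,t)$ equals a partial sum, and continuity follows from the $r$-continuity of $\Psi$.

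Now let $F_\alpha\in\Pi$ with $\alpha\in A$. The core of $V_{\alpha|l}$ contains a neighbourhood of $F_\alpha$ in $\Pi$. On it, $(z,t)$ takes values in the closed convex hull of those $a_s$ for which $s$ equals or extends $\alpha|l$. As $\beta$ is continuous, these hulls shrink to $(\beta(\alpha),0)$ when $l\to\infty$. Since $\|T'-z\|\le t$, continuity at $F_\alpha$ follows.

\emph{Step 3: Filling the gaps.}
Let $V_1,V_2,\ldots$ be the boxes of length one and $V_0:=\cF\setminus\bigcup_{j\ge1}V_j$. The sets
\[
E_j:=\Psi(V_j\times\RR^k\times(0,1])\quad(j\ge1),\qquad E_0:=\RR^k\setminus\bigcup_{j\ge1}E_j
\]
partition $\RR^k$, and they are Borel by \ref{T:LS}. For every choice of $(A,\beta)$, the functional $T'$ maps the Borel set $\cF_j:=\{F\in V_j\mid t(F)>0\}$ injectively into $E_j$. On $V_0$, the maps \eqref{eq:tree} do not depend on $(A,\beta)$. On $V_j$ with $j\ge1$, they depend only on $A_j:=\{\alpha\in A\mid\alpha_1=j\}$ and $\beta|_{A_j}$.

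We can therefore choose these data recursively for $j=0,1,\ldots$. Once $T'$ is determined on $V_j$, the set $E_j\setminus T'(\cF_j)$ is Borel by \ref{T:LS}. By the same result there are a closed, possibly empty, set $A_{j+1}\subseteq\{\alpha\mid\alpha_1=j+1\}$ and a continuous bijection
\[
\beta:A_{j+1}\to E_j\setminus T'(\cF_j).
\]
This determines $T'$ on $V_{j+1}$. The sets $\{\alpha\mid\alpha_1=j\}$ form an open partition of $\NN^\NN$, so $A:=\bigcup_jA_j$ is closed and $\beta$ is continuous on $A$. By Step~2 the resulting $T'$ is $r$-continuous. For each $j\ge0$ it maps $\cF_j\cup\{F_\alpha\mid\alpha\in A_{j+1}\}$ bijectively onto $E_j$. These sets partition $\cF$, so $T'$ is a bijection onto $\RR^k$.
\end{proof}

The upper and lower bounds now meet.

\begin{theorem}\label{th:exact}
Let $T:\cF\to\RR$ be a max-functional with infinitely many values, or a tail-sensitive functional. Then
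\[
\elic(T;\cR)=\infty\qquad\text{and}\qquad\elic(T;\cM^r)=2r+1\quad\text{for every }r\in\NN.
\]
If $\cF$ is Borel, the second equality remains true when the intermediate functionals must have an open image, or an image with non-empty interior.
\end{theorem}

\begin{proof}
The lower bounds are Theorem~\ref{th:lower}. Every functional is a function of an injective one, so Theorem~\ref{th:coding}(a) gives the upper bound. By Proposition~\ref{prop:large} that injection has infinite rank, so $\cF$ contains simplices of every dimension. The last claim thus follows from Theorem~\ref{th:coding}(b).
\end{proof}

For $r=1$ and Borel $\cF$, the last claim concerns precisely the families $\cV_k$ and $\cU_k$ with the assumption of elicitable components deleted. Deleting it lowers the complexity from infinity to three.

\section{Examples}\label{sec:examples}

\paragraph{Characteristics of extreme value theory}
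\citet[Section~4]{BrehStro2019} verify the max-property for the finite upper endpoint, the index of regular variation, the positive extreme value index and the coefficient of tail dependence. Theorem~\ref{th:exact} applies to each of them on every convex subclass of its domain on which it has infinitely many values. This includes classes on which the supremum is attained, as happens for the coefficient of tail dependence with range $(0,1]$. A simple Borel example is the upper endpoint on the class $\bigcup_n\{F\mid F(n)=1\}$.

\paragraph{Binary tail properties}
Let $\cF$ be the class of distributions on $\RR$ with regularly varying survival function. It contains $\frac12(F+H^{(n)})$ for all $F,H\in\cF$ and large $n$. Tail equivalent distributions have the same index, and $\overline F/\overline H\to0$ if $\overline F$ has a smaller index than $\overline H$. Hence \emph{every non-constant function of the index} is tail-sensitive. For $p>0$, so is the indicator of $\int_0^\infty y^p\,\mathrm{d}F(y)=\infty$, both on this class and on $\cP$. With respect to $\cR$ and each $\cM^r$, deciding whether an upper moment exists is thus as complex as reporting the entire distribution.

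\paragraph{Optimality of the bound $N-1$}
Let $N\ge2$, and let $T$ be the upper endpoint on the class of all distributions on $\{0,\ldots,N-1\}$. The probabilities of $1,\ldots,N-1$ form an injective functional, elicited by squared error, that belongs to $\cU_{N-1}\cap\cL_{N-1}\cap\cI_{N-1}$. Theorems~\ref{th:lower} and~\ref{th:coding} give
\[
\elic(T;\cR)=\elic(T;\cU)=N-1,\qquad\elic(T;\cM^r)=\min(N-1,\,2r+1).
\]
So both bounds of Theorem~\ref{th:lower} are attained for all $N\geq 2$ and all $r$.

\paragraph{Open images}
By Theorem~3.7(b) of \citet{BrehStro2019}, even a non-constant max-functional with finitely many values has infinite complexity with respect to $\cV$. This statement does not extend to the members of $\cM_k^\infty$ with open image. Let $\cF$ consist of the point mass at $0$ and all distributions $(p_0,p_1,p_2)$ on $\{0,1,2\}$ with $p_0,p_1>0$. This class is convex, and the upper endpoint takes three values on it. The polynomial functional $T'(F):=(p_1+\mathrm{i}p_2)^4\in\mathbb{C}=\RR^2$ is injective, hence elicitable, and determines the upper endpoint. Its image is
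\[
\big\{\varrho\,e^{4\mathrm{i}\theta}\ \big|\ 0\le\theta<\pi/2,\ 0\le\varrho<(\cos\theta+\sin\theta)^{-4}\big\}.
\]
This set is open, because the bound on $\varrho$ has the same value at $\theta=0$ and $\theta=\pi/2$.

\section{Discussion}\label{sec:discuss}

In the supremum part of the theorem of \citet{BrehStro2019}, elicitable components matter only because they turn continuity along segments into continuity on all finite mixtures (Lemma~\ref{lem:components}). Theorem~\ref{th:exact} measures the distance between these two properties: each additional distribution admitted to the mixtures costs exactly two more coordinates. For max-functionals with finitely many values that are not tail-sensitive, we have determined the optimal general lower bound, but not the complexity of each individual functional.

The three-dimensional functional of Theorem~\ref{th:coding} does not offer a practical way to evaluate tail forecasts. On the classes in Theorem~\ref{th:exact}, Proposition~\ref{prop:small} shows that it is not identifiable and has no strictly consistent scoring function with lower semicontinuous expected scores on an open or closed action domain. For applications, our results therefore strengthen the warning of Brehmer and Strokorb. Joint elicitation, which succeeds for Expected Shortfall, cannot reach the extreme value index with regular scores in any finite dimension. On the class of regularly varying tails it cannot even decide whether an upper moment exists.

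\end{document}
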